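\documentclass[a4paper,11pt]{scrartcl}
\usepackage{a4wide}
\usepackage{amsmath,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\maxcut}{\textsf{\textup{Max-Cut}}}
\newcommand{\maxdicut}{\textsf{\textup{Max-DiCut}}}
\newcommand{\maxandeven}{\textsf{\textup{Max-And-Even}}}
\newcommand{\maxdicutacyc}{\textsf{\textup{Max-DiCut-Acyclic}}}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{definition}

\title{Maximum And-~vs.~Even-SAT\\ without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nakajima and \v{Z}ivn\'y proved that if some assignment leaves $\rho$ clauses of a formula with no false literal, then one can efficiently find an assignment that leaves at least $\rho$ clauses with an even number of false literals. Their proof solves a linear program, makes the solution half-integral, rounds it at random, and derandomises. We give a one-page proof that relies on no outside result. It consists of an augmenting-path search and a count.

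We also show that their second theorem, on finding an acyclic subgraph at least as large as the maximum directed cut, follows in a few lines from a classical greedy algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

Splitting the vertices of a graph in two so as to separate the ends of as many edges as possible (\maxcut) is NP-hard~\cite{Karp72}. So is the directed version (\maxdicut), in which only edges from the first part to the second are counted. Semidefinite programming approximates these problems within factors of about $0.878$~\cite{GW95} and $0.874$~\cite{BHPZ23}, respectively.

Nakajima and \v{Z}ivn\'y discovered that no factor need be lost when one problem is measured against the other: in any digraph, one can efficiently find an undirected cut that is at least as large as the best directed cut~\cite{NZ24}. They then extended this from edges to clauses of any length~\cite{NZ25}.

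\paragraph{Our results.}
We give an elementary proof of the extended theorem. A \emph{literal} is a Boolean variable $x$ or its negation $-x$, and a \emph{clause} is a finite multiset of literals. Following~\cite{NZ25}, we call a clause \emph{strongly satisfied} if the number of its false literals is zero, and \emph{weakly satisfied} if this number, counted with multiplicity, is even.

\begin{definition}[\maxandeven]
The input is a multiset of clauses, some $\rho$ of which can be strongly satisfied simultaneously. The task is to weakly satisfy at least $\rho$ clauses.
\end{definition}

The cut problem above is the special case with one clause $\{-u,v\}$ for each edge $(u,v)$.

\begin{restatable}{theorem}{thmMain}\label{thm:main}
\maxandeven{} can be solved in deterministic polynomial time.
\end{restatable}

\noindent
This is the main theorem of~\cite{NZ25}. As there, the clauses are unrestricted and the algorithm is not told $\rho$. Our proof looks at which \emph{clauses} conflict with each other, instead of relaxing the values of the \emph{variables}. It needs only a set of clauses that outnumbers, by as much as possible, the clauses in conflict with it.

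We also reprove the second theorem of~\cite{NZ25}, which concerns the following problem.

\begin{definition}[\maxdicutacyc]
The input is a digraph in which some directed cut has $\rho$ edges. The task is to select at least $\rho$ edges that contain no directed cycle.
\end{definition}

\begin{restatable}{theorem}{thmMainTwo}\label{thm:main2}
\maxdicutacyc{} can be solved in deterministic linear time.
\end{restatable}

\noindent
The algorithm for this problem in~\cite{NZ25} takes polynomial time and solves a linear program.

\paragraph{Related work.}
The proof of Theorem~\ref{thm:main} in~\cite{NZ25} is the simplest that we know of in the literature. It solves a linear relaxation over $[-1,1]$, and shifts the optimum step by step into $\{-1,0,1\}$. It then replaces the zeros by random signs, and removes the randomness by conditional expectations. As its authors note, one could also round the relaxation directly; in~\cite{NZ24} they round a semidefinite relaxation using a random threshold. That route avoids the shifting, but still depends on the polynomial-time solvability of linear programs. The proof below has no relaxation, and hence needs no solver, no half-integrality argument, and no analysis of a random rounding. From~\cite{NZ25} we keep the initial cleaning of the clauses and the plan of completing a partial assignment. Our greedy rule for the completion is the one that their derandomisation produces.

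The other ingredients are classical. Marathe and Ravi~\cite{MR96} used the conflict graph of a formula to reduce minimum satisfiability to vertex cover. The quantity $|S|-|N(S)|$ that we maximise is Ore's deficiency~\cite{Ore55}, and its maximisers are known as critical sets (see~\cite{LM14}). Zhang~\cite{Zhang90} showed how to find them in polynomial time, and Ageev~\cite{Ageev94} gave a simpler reduction to a bipartite graph. Lemma~\ref{lem:set} is thus not new; we include its proof, which is K\H{o}nig's alternating-path argument~\cite{Konig31}, so that all of the work is on the page. The same bipartite graph underlies the half-integral solutions of Nemhauser and Trotter~\cite{NT75}, which explains why it can stand in for the relaxation of~\cite{NZ25}. The algorithm in Section~\ref{sec:alg2} is the greedy $\frac12$-approximation of Berger and Shor~\cite{BS90}. Our contribution is to show that these tools give both theorems directly.

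\section{\texorpdfstring{Algorithm from Theorem~\ref{thm:main}}{Algorithm from Theorem 2}}\label{sec:alg1}

For a set $S$ of vertices of an undirected graph, let $N(S)$ be the set of all vertices that have a neighbour in $S$. Note that $N(S)$ may intersect $S$.

\begin{lemma}\label{lem:set}
Given a graph, a set $S$ of vertices maximising $|S|-|N(S)|$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Take a left and a right copy of the vertex set, with an arc from the left $u$ to the right $v$ whenever $u$ and $v$ are adjacent. The arcs pointing from right to left will always form a matching; at first there are none. While there is a directed path from an unmatched left vertex to an unmatched right vertex, reverse its arcs. Each reversal enlarges the matching by one, so there are at most as many reversals as vertices.

At the end, let $U$ be the set of unmatched left vertices, and return the set $S\supseteq U$ of left vertices reachable from $U$. A right vertex in $N(S)$ either has its matching arc pointing into $S$, or is reachable from $U$. In the second case it is matched, since the loop has ended, and its partner is reachable too. So $N(S)$ is matched into $S\setminus U$, which gives $|S|-|N(S)|\geq|U|$. On the other hand, for any set $T$ of left vertices, $T\setminus U$ is matched into $N(T)$, which gives $|T|-|N(T)|\leq|U|$.
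\end{proof}

\thmMain*

\begin{proof}
Within each clause, cancel equal literals in pairs. This does not affect weak satisfaction, and a strongly satisfied clause remains so, even if it becomes empty. Then discard all clauses containing two opposite literals, as they are never strongly satisfied. It suffices to solve the resulting instance, in which no clause mentions a variable twice. Let $m$ be its number of clauses.

Form the \emph{conflict graph} on these $m$ clauses, joining two of them if one contains a literal and the other contains its negation. If $T$ is a set of $\rho$ clauses that are strongly satisfied together, then $N(T)$ is disjoint from $T$, so $|N(T)|\leq m-\rho$. Hence the set $S$ from Lemma~\ref{lem:set} has $|S|-|N(S)|\geq 2\rho-m$.

\emph{Make all literals of all clauses in $S\setminus N(S)$ true.} This is consistent, since no two of these clauses are adjacent. Any clause that now has a false literal is adjacent to some $C\in S\setminus N(S)$. It therefore lies in $N(S)$, because $C\in S$, and outside $S$, because $C\notin N(S)$.

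Define the \emph{score} of a partial assignment as a sum over the clauses whose variables are all assigned, counting $+1$ for each weakly satisfied clause and $-1$ for each of the others. At present every clause of $S\setminus N(S)$ counts $+1$, and only clauses of $N(S)\setminus S$ can count $-1$. So the score is at least
\[
  |S\setminus N(S)|-|N(S)\setminus S| \;=\; |S|-|N(S)| \;\geq\; 2\rho-m.
\]

\emph{Assign the remaining variables one at a time, never lowering the score.} This is possible because the two values of a variable give opposite parities to every clause that it completes, and so change the score by opposite amounts. If the final assignment weakly satisfies $w$ clauses, then its score is $2w-m$. Thus $w\geq\rho$.
\end{proof}

\section{\texorpdfstring{Algorithm from Theorem~\ref{thm:main2}}{Algorithm from Theorem 4}}\label{sec:alg2}

For acyclic subgraphs, even Lemma~\ref{lem:set} is unnecessary.

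\thmMainTwo*

\begin{proof}
Discard all loops, since they lie in no cut. Then delete the vertices one at a time, in any order. The edges that disappear with a vertex $v$ form two classes: those entering $v$ and those leaving $v$. Select the larger class, breaking ties arbitrarily. With adjacency lists, this takes linear time in total.

The selected edges contain no directed cycle, because at the first vertex of the cycle to be deleted we would have selected edges of both classes. Now fix a directed cut with $\rho$ edges. At each vertex $v$ it meets at most one of the two classes, determined by the side on which $v$ lies. So each step selects at least as many edges as it deletes from the cut, and at least $\rho$ edges are selected in all.
\end{proof}

\section{Conclusions}

Neither of the two tractability results of~\cite{NZ25} needs linear programming. One bipartite matching followed by a greedy pass solves \maxandeven, and a greedy pass alone solves \maxdicutacyc. We do not know whether the matching can be avoided too, so as to solve \maxandeven{} in linear time.

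\end{document}
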